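\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sn}{\mathsf s}
\newcommand{\mm}{\mathsf m}
\newcommand{\ga}{\mathsf g}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{Critical branching Brownian motion with absorption:\\ limit laws from the start to extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching Brownian motion with the critical drift $-\sqrt2$ and absorption at the origin, started from one particle at a large height $x$. Away from both ends of the life of the process, Berestycki, Berestycki and Schweinsberg determined the number of particles up to a bounded factor and the right-most position up to a bounded shift. We find the limit laws of the number of particles and of the extremal process, on every time scale from the start to extinction. When the remaining lifetime is large but $o(x^3)$, the rescaled number of particles is asymptotically exponential and the right-most position is asymptotically logistic. We also prove a local limit theorem for the extinction time, and we show that the process seen backward from that time converges in total variation.
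\end{abstract}

\section{Introduction}

Particles on $(0,\infty)$ move as independent Brownian motions with drift $-\mu$, divide in two at rate one, and are removed when they hit zero. Kesten \cite{kesten} proved that the population can survive forever if and only if $\mu<\sqrt2$. Throughout this paper $\mu=\sqrt2$, so the extinction time $\zeta$ is finite. We write $\P_x$ for the law of the process started from one particle at $x$, and we set
\[
\tau=\frac{2\sqrt2}{3\pi^2},\qquad \ell(r)=(r/\tau)^{1/3},\qquad
\lambda(r)=\mu\ell'(r)=\frac{\pi^2}{2\ell(r)^2},\qquad t=\tau x^3 .
\]

Berestycki, Berestycki and Schweinsberg \cite{bbs2} showed that $\zeta-t$ is of order $x^2$. In \cite{bbs3} they described the population at intermediate times $s$. With $\ell=\ell(t-s)$, there are $\ell^{-3}e^{\mu\ell}$ particles, up to a bounded factor, when $Bx^2\le s\le(1-\delta)t$. When $s/t$ is a constant in $(0,1)$, the right-most particle is within $O(1)$ of $\ell-\frac3\mu\log\ell$, and two normalized empirical measures converge. They left open the limit law of the right-most particle and of the particles near it.

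The strongest subsequent results that we know of are due to Maillard and Schweinsberg \cite{ms}. They found the exact asymptotics of $\P_x(\zeta>T)$ and proved that a weighted sum over the particles converges to Neveu's continuous-state branching process. They extended the bounds of \cite{bbs3} to general initial configurations. For the process conditioned to survive until time $T$, they also determined the logarithm of the population size and the right-most position near time $T$, with errors that diverge. At time $T$ itself the errors are $o(T^{2/9})$.

Here we replace these estimates by limit laws, and we remove the restrictions on $s$.

\subsection{Main results}

Let $X_1(s)\ge\dots\ge X_{N(s)}(s)$ be the positions at time $s$, and let $\X(s)=\sum_i\delta_{X_i(s)}$. For $\ell>0$ put $m=\ell-\frac3\mu\log\ell$ and
\[
\Gamma(s,\ell)=\Big(\ell^3e^{-\mu\ell}\sum_i\delta_{X_i(s)},\ \
\ell e^{-\mu\ell}\sum_ie^{\mu X_i(s)}\delta_{X_i(s)/\ell},\ \
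\sum_i\delta_{X_i(s)-m}\Big).
\]
The first two coordinates are finite measures on $[0,\infty)$, with the weak topology. The third is a point measure on $(-\infty,\infty]$, with the vague topology.

The limits are built from known objects. Let $\tilde X_i(s)$ denote the positions in the process with the same drift and no absorption, started at $0$. Let $W\in(0,\infty)$ be the limit of the derivative martingale $-\sum_i\tilde X_i(s)e^{\mu\tilde X_i(s)}$. By \cite{abbs,abk},
\begin{equation}\label{free}
\sum_i\delta_{\tilde X_i(s)+\frac3{2\mu}\log s}\Rightarrow\cP_W .
\end{equation}
Here $\cP_a$ is a Poisson process of intensity $aC_*\mu e^{-\mu y}\,dy$ whose atoms are replaced by translates of i.i.d.\ clusters with maximum $0$. Next, by \cite{ms} there is a constant $A>0$ such that $\P_{\ell(T)+z}(\zeta>T)$ converges, as $T\to\infty$, to
\[
\omega(z)=1-\E\exp(-AWe^{\mu z}).
\]
For a continuous function $Z:[0,1]\to[0,\infty)$, which will usually be constant, define
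\[
\Pi(Z)=\Big(2\pi^2Z(0)\,ye^{-\mu y}\,dy,\ \
2\pi Z(\xi)\sin(\pi\xi)\1_{[0,1]}(\xi)\,d\xi,\ \
\cP_{\sqrt2\,\pi^{5/2}Z(1)}\Big).
\]
If $Z$ is random, the last coordinate is sampled conditionally on $Z$. When $Z$ is a random constant, $\Gamma(s,\ell)\Rightarrow\Pi(Z)$ implies
\begin{equation}\label{conseq}
\ell^3e^{-\mu\ell}N(s)\Rightarrow\pi^2Z,\qquad
\P(X_1(s)-m\le y)\to\E\exp\big(-\sqrt2\,\pi^{5/2}C_*Ze^{-\mu y}\big).
\end{equation}

In all statements the parameters $x,s,r,T$ vary together along a sequence. The first theorem contains the four theorems of \cite{bbs3} in the range $s\gg x^2$, and it answers the question about extreme configurations asked there.

\begin{Theo}\label{mid}
Let $x\to\infty$, $s/x^2\to\infty$ and $(1-s/t)^{2/3}\to\beta\in(0,1]$, with $s<t$. Then under $\P_x$,
\[
\Gamma(s,\ell(t-s))\Rightarrow\Pi(Z),\qquad Z=A^{-1}(AW)^{1/\beta}\Sigma_\beta,
\]
where $\Sigma_\beta$ is independent of $W$ and $\E e^{-b\Sigma_\beta}=e^{-b^\beta}$ for $b\ge0$.
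\end{Theo}

At later times the correct normalization uses the true remaining lifetime. Let $\mathbf e$ be exponential with mean one.

\begin{Theo}\label{late}
\begin{enumerate}
\item[(i)] If $r\to\infty$ and $r/x^3\to0$, then $\Gamma(\zeta-r,\ell(r))\Rightarrow\Pi(\mathbf e/A)$ under $\P_x$.
\item[(ii)] If $s\to\infty$ and $\limsup x/\ell(s)\le1$, then $\Gamma(s,\ell(\zeta-s))\Rightarrow\Pi(\mathbf e/A)$ under $\P_x(\,\cdot\mid\zeta>s)$.
\end{enumerate}
\end{Theo}

Thus in case (i),
\[
re^{-\mu\ell(r)}N(\zeta-r)\Rightarrow\frac{2\sqrt2}{3A}\,\mathbf e,\qquad
\P_x\big(X_1(\zeta-r)-m\le y\big)\to\frac1{1+\sqrt2\,\pi^{5/2}C_*A^{-1}e^{-\mu y}} .
\]
Case (ii) allows $x$ to be fixed, and it is then a Yaglom-type theorem. In the last moments no normalization is needed.

\begin{Theo}\label{last}
There is a process $(\X^*(a))_{a>0}$ of finite point measures with the following property. If $x\to\infty$ and $r=o(x^2)$, then the total variation distance between the law of $(\X(\zeta-a))_{0<a\le r}$ under $\P_x$ and the law of $(\X^*(a))_{0<a\le r}$ tends to zero.
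\end{Theo}

To describe the early times, define the continuous function
\[
\kappa_\theta(\xi,\xi')=\sum_{n\ge1}e^{-n^2\pi^2\theta/2}\,
\frac{\sin(n\pi\xi)\sin(n\pi\xi')}{\sin(\pi\xi)\sin(\pi\xi')},\qquad\theta>0,\quad\xi,\xi'\in[0,1].
\]
For $0\le\gamma<\mu$, let $W_\gamma$ be the limit of the martingale $W_\gamma(s)=e^{-(\mu-\gamma)^2s/2}\sum_ie^{\gamma\tilde X_i(s)}$.

\begin{Theo}\label{early}
Let $x\to\infty$ and $s\to\infty$. The following hold under $\P_x$.
\begin{enumerate}
\item[(i)] If $s/x^2\to\theta\in(0,\infty)$, then $\Gamma(s,x)\Rightarrow\Pi(W\kappa_\theta(1,\cdot))$.
\item[(ii)] If $s\ll x^2$, then $\sum_i\delta_{X_i(s)-x+\frac3{2\mu}\log s}\Rightarrow\cP_W$.
\item[(iii)] If $x\ll s\ll x^2$, then $\sqrt{\pi/2}\,x^{-2}s^{5/2}e^{-\mu x+x^2/2s}N(s)\Rightarrow W$.
\item[(iv)] If $x/s\to\delta\in(0,\infty]$, then $N(s)/\E_xN(s)\Rightarrow W_{(\mu-\delta)_+}$.
\end{enumerate}
\end{Theo}

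Every sequence with $x,s\to\infty$ has a subsequence covered by Theorem \ref{mid}, \ref{late}(ii) or \ref{early}.

Theorems \ref{mid} and \ref{late} come from one statement about the process conditioned on the exact value of $\zeta$. Let $p(T,x)$ be the density of $\zeta$ under $\P_x$, and let $\P^T_x$ be the conditional law given $\zeta=T$. Both are defined for every $T>0$ in Section \ref{pde}. Put
\[
\Phi_z(v)=\frac{\omega'(z-v/\mu)}{\omega'(z)}\quad(z\in\R),\qquad\Phi_{-\infty}(v)=e^{-v}.
\]

\begin{Theo}\label{cond}
Let $T\to\infty$ and $x-\ell(T)\to z\in[-\infty,\infty)$.
\begin{enumerate}
\item[(i)] We have $p(T,x)\sim\ell'(T)\omega'(z)$ if $z\in\R$, and $p(T,x)\sim\lambda(T)\P_x(\zeta>T)$ if $z=-\infty$.
\item[(ii)] Suppose $r\to\infty$, $(T-r)/T^{2/3}\to\infty$ and $(r/T)^{2/3}\to\beta\in[0,1]$. Then $\Gamma(T-r,\ell(r))\Rightarrow\Pi(Z)$ under $\P^T_x$, where
\begin{equation}\label{LT}
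\E e^{-bAZ}=\frac{\Phi_z(-\beta\log(1+b))}{1+b},\qquad b\ge0 .
\end{equation}
\end{enumerate}
\end{Theo}

In particular, $AZ$ is exponential if $\beta=0$, and it has the Gamma$(1-\beta)$ law if $z=-\infty$ and $\beta<1$.

\subsection{Ideas behind the proofs}

Laplace functionals of the process solve the FKPP equation on the half-line, and so does $u(r,y)=\P_y(\zeta>r)$. The asymptotics of $u$ from \cite{ms} are our main input.

Inserting a test function at time $r$ before extinction perturbs $u(r,\cdot)$. During a time of order $\ell(r)^2$, the perturbed solution follows the heat equation in a strip. It then looks like $u$ at a shifted time (Proposition \ref{strip}). The strip approximation comes from \cite{bbs1,bbs3}. So do the ideas of using the unabsorbed process near the right end of the strip and of starting with Neveu's stopping line.

The difficulty is that the time shift is of order $r^{2/3}$, whereas $\zeta$ fluctuates on the scale $T^{2/3}$, which may be far larger. We must follow the shift for an arbitrarily long time without losing precision. To do this we linearize around $u$. The resulting Schr\"odinger operator is monotone in time, so the Dirichlet quotient of the solution $p=-\partial_ru$ decreases. This is the logarithmic convexity of Agmon and Nirenberg \cite{an}. Together with a spectral gap, it shows that every solution of the linearized equation becomes a multiple of $p$ (Proposition \ref{ratio}). Concavity of the FKPP semigroup then lets us differentiate with respect to the extinction time.

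\subsection{Heuristic derivation of the exponential law}

Suppose the configuration resembles $\Pi(Z)$ at the scale $\ell(r)$. It then dies out within time $r+v/\lambda(r)$ with probability about $\exp(-AZe^{-v})$. The likelihood that the remaining lifetime equals $r$ is therefore proportional to $Ze^{-AZ}$. When $r\ll t$, the law of $\log Z$ before conditioning is widely spread, so the prior for $Z$ should be close to $dZ/Z$. Bayes' formula gives the posterior $Ae^{-AZ}\,dZ$. This argument is not used in the proofs.

\subsection{Discussion and open problems}

\emph{The random normalization is necessary.} Suppose $t^{2/3}\ll t-s\ll t$. Theorem \ref{late}(ii) shows that $\log N(s)$ is within $O(1)$ of $\mu\ell(\zeta-s)-\log(\zeta-s)$. This quantity fluctuates on the diverging scale $(t/(t-s))^{2/3}$. Hence no deterministic sequence gives $N(s)$ up to a bounded factor at such times.

\emph{Related work.} The law of $Z$ in Theorem \ref{mid} is a marginal of the branching process in \cite[Theorem 2.1]{ms}, and the limits of the first two coordinates are what one expects on combining that theorem with \cite{bbs3}. The link between the configuration and the remaining lifetime also underlies \cite[Theorem 1.5]{ms}. Simon and Derrida \cite{sd} studied, without proofs, the slightly supercritical process conditioned to have one survivor at a late time. The linearized operator appears in their work, as does the idea of differentiating an asymptotic amplitude. Theorem \ref{last} is an analogue of the reverse Galton--Watson process of Esty \cite{esty}. Theorem \ref{early}(ii) and (iv) concern times when absorption has a simple effect, and (iv) uses classical martingale arguments \cite{biggins,neveu}; we include them to complete the picture. For the extremal process under a drift that permits survival, see \cite{yz,rsy}. For slightly subcritical drift, see \cite{blms}.

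\emph{Open problems.} We treat only binary branching, and apart from Theorem \ref{last} our results concern one time at a time. We do not know whether Theorem \ref{last} holds for all $r=o(x^3)$, which is the range of Theorem \ref{late}(i).

\section{Preliminary Estimates}

The letter $C$ denotes constants that may change from line to line, and $B$ is a standard Brownian motion, started at $y$ under $E_y$. We write $\sn(\xi)=\pi^{-1}\sin(\pi\xi)$ and
\[
r_v=r+v/\lambda(r),\qquad\text{so that}\qquad\ell(r_v)-\ell(r)\to v/\mu\quad(r\to\infty).
\]

\subsection{The FKPP equation on the half-line}\label{pde}

For measurable $g:(0,\infty)\to[0,1]$, let
\[
S_\sigma g(y)=1-\E_y\prod_i\big(1-g(X_i(\sigma))\big).
\]
The maps $S_\sigma$ form an order-preserving semigroup, and $S_\sigma g\le\sum_jS_\sigma g^j$ whenever $g\le\sum_jg^j$. The function $U=S_\sigma g$ solves $\partial_\sigma U=\frac12U''-\mu U'+U-U^2$ and vanishes at $0$. Put
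\[
\hat h(y)=e^{-\mu y}h(y),\qquad\|h\|=\|\hat h\|_{L^2(0,\infty)} .
\]
Then $\partial_\sigma\hat U=\frac12\hat U''-U\hat U$. For bounded $h$ and a potential $V\ge0$, define
\begin{align*}
Q_\sigma[V]h(y)&=e^{\mu y}E_y\Big[\hat h(B_\sigma)e^{-\int_0^\sigma V(\sigma-a,B_a)\,da};\ \min_{[0,\sigma]}B>0\Big],\\
D_\sigma[g]h(y)&=\E_y\sum_ih(X_i(\sigma))\prod_{j\ne i}\big(1-g(X_j(\sigma))\big).
\end{align*}
Conditioning on the first branching time shows that $D_\sigma[g]h$ solves the equation linearized around $S_\sigma g$. The Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
S_\sigma g=Q_\sigma[S_\cdot g]g,\qquad
S_\sigma g_1-S_\sigma g_2=Q_\sigma[S_\cdot g_1+S_\cdot g_2](g_1-g_2),\qquad
D_\sigma[g]=Q_\sigma[2S_\cdot g].
\end{equation}

Let $u(r)=u(r,\cdot)=S_r1$, let $p=-\partial_ru$, and let $K_{T,r}=D_{T-r}[u(r)]$. The function $u$ decreases in $r$ and increases in $y$. By parabolic regularity, $u$ is smooth up to $y=0$, with bounded derivatives on $\{r\ge r_0\}$ for each $r_0>0$. Differentiating its equation gives $p(T)=K_{T,r}p(r)$. Since $0<u(r,y)\to0$ as $r\to\infty$, no $p(r)$ vanishes identically, and so $p(r,y)>0$ for $r,y>0$. Comparing potentials in \eqref{FK}, we obtain
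\begin{align}
|S_{T-r}g_1-S_{T-r}g_2|&\le K_{T,r}|g_1-g_2|,\quad |D_{T-r}[g_1]h|\le K_{T,r}|h|&&\text{if }g_1,g_2\ge u(r),\label{lip}\\
S_\sigma g_1-S_\sigma g_2&\le D_\sigma[g_2](g_1-g_2)&&\text{if }g_1\le g_2\text{ or }g_1\ge g_2,\label{conc}\\
K_{T+a,r+a}h&\ge K_{T,r}h&&\text{if }a\ge0,\ h\ge0.\label{mono}
\end{align}

Starting from particles at $y_1,\dots,y_n$, the density of $\zeta$ at $r$ is
\[
H_r(y_1,\dots,y_n)=\sum_ip(r,y_i)\prod_{j\ne i}(1-u(r,y_j)).
\]
Let $(\cF_s)$ be the natural filtration. We define $\P_x^T$ by requiring that, for $0<r<T$, its density with respect to $\P_x$ on $\cF_{T-r}$ be $H_r(\X(T-r))/p(T,x)$. By the Markov property these requirements are consistent and give a version of the conditional law given $\zeta=T$. Under $\P^T_x$, the law of the path after time $T-r$, given $\cF_{T-r}$, depends only on $r$ and $\X(T-r)$.

\subsection{Results from the literature}

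The first result consists of Theorems 1.1 and 1.3 of \cite{ms}. The process there is $\mu X(\cdot/2)$, and $A=\mu\pi\alpha$ in their notation.

\begin{Lemma}\label{MS}
Let $r\to\infty$, $\ell=\ell(r)$ and $y>0$. If $\ell-y\to\infty$, then $u(r,y)\sim A\ell\,\sn(y/\ell)e^{\mu(y-\ell)}$. If $y-\ell\to z\in\R$, then $u(r,y)\to\omega(z)$.
\end{Lemma}

Since $u\le1$, it follows that for large $r$,
\begin{equation}\label{ubounds}
\hat u(r,y)\le C\ell e^{-\mu\ell},\qquad\|u(r)\|\asymp\ell^{3/2}e^{-\mu\ell},\qquad 2u(r,\cdot)\ge\omega(0)\1_{[\ell,\infty)} .
\end{equation}
It also follows that $\ell(\zeta)-x$ is tight under $\P_x$ as $x\to\infty$.

The next result is due to Neveu \cite{neveu}. For the identification of the limit with that of the derivative martingale, see \cite{kyp}.

\begin{Lemma}\label{Nev}
In the unabsorbed process started at $0$, stop the particles when they reach $-k$, and let $\mathcal N_k$ be the number stopped. Then $ke^{-\mu k}\mathcal N_k\to W$ almost surely as $k\to\infty$.
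\end{Lemma}

Let $\varphi:\R\to[0,\infty)$ be bounded and continuous, and suppose it vanishes on some $(-\infty,-d]$. Put
\[
J_\sigma(z)=e^{\mu z}\Big(1-\E e^{-\sum_i\varphi(\tilde X_i(\sigma)-z)}\Big),\qquad I_\sigma(\varphi)=\int_0^\infty zJ_\sigma(z)\,dz .
\]

\begin{Lemma}\label{ABK}
The limit $I(\varphi)=\lim_{\sigma\to\infty}I_\sigma(\varphi)$ exists and is finite, and $\E e^{-\langle\cP_a,\varphi\rangle}=e^{-a\sqrt{2/\pi}\,I(\varphi)}$.
\end{Lemma}

\begin{proof}
For compactly supported $\varphi$ this is \cite[Theorem 2.1 and Proposition 2.3]{abk}. To extend it, take a compactly supported $\varphi_0\ge\1_{[0,1]}$. The functional $I_\sigma$ is monotone and subadditive, and $I_\sigma(\varphi_0(\cdot-j))\le e^{-\mu j}I_\sigma(\varphi_0)$ for $j\ge0$. Cutting $\varphi$ off continuously between $k$ and $k+1$ thus changes $I_\sigma(\varphi)$ by at most $Ce^{-\mu k}$, uniformly in large $\sigma$. Let $k\to\infty$, using monotone convergence for the Laplace functional of $\cP_a$.
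\end{proof}

\subsection{The equation in a strip}

Fix $\varphi$ as above, and fix bounded continuous $f,\phi:[0,\infty)\to[0,\infty)$. Define
\begin{align*}
\psi_\ell(y)&=\ell^3e^{-\mu\ell}f(y)+\ell e^{\mu(y-\ell)}\phi(y/\ell)+\varphi(y-m),\\
\rho(d\xi)&=2\pi^2\Big[\Big(\int_0^\infty yf(y)e^{-\mu y}\,dy\Big)\delta_0(d\xi)+\phi(\xi)\sn(\xi)\,d\xi+I(\varphi)\,\delta_1(d\xi)\Big],
\end{align*}
where $\rho$ is a measure on $[0,1]$. Testing $\Gamma(s,\ell)$ against $(f,\phi,\varphi)$ gives $\langle\X(s),\psi_\ell\rangle$. Therefore $\Gamma(s,\ell)\Rightarrow\Pi(Z)$ follows once we know, for all such triples, that
\begin{equation}\label{crit}
\E e^{-\langle\X(s),\psi_\ell\rangle}\to\E e^{-\int Z\,d\rho}.
\end{equation}

\begin{Prop}\label{strip}
Let $r\to\infty$, $\ell=\ell(r)$ and $g=1-e^{-\psi_\ell}(1-g^0)$. Suppose either that $g^0=0$ and $a=0$, or that $g^0=u(r_v)$ and $a=Ae^{-v}$ for a fixed $v\in\R$. Then, uniformly for $y\in(0,\ell)$ and for $\theta$ in compact subsets of $(0,\infty)$,
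\[
e^{\mu(\ell-y)}S_{\theta\ell^2}g(y)=\ell\,\sn(y/\ell)\Big(ae^{-\pi^2\theta/2}+\int\kappa_\theta(y/\ell,\xi)\,\rho(d\xi)+o(1)\Big)+O(\log\ell).
\]
\end{Prop}

\begin{proof}
Let
\[
g^1=1-e^{-\ell^3e^{-\mu\ell}f},\qquad
g^2(y)=1-(1-g^0(y))\exp\big(-\ell e^{\mu(y-\ell)}\phi(y/\ell)\big),\qquad
g^3=1-e^{-\varphi(\cdot-m)}.
\]
Then $\max_jg^j\le g\le\sum_jg^j$. Let $G$ be any of these four functions. We have $\hat G\le C\ell^3e^{-\mu\ell}$, and by \eqref{FK} the same bound holds for $\widehat{S_\sigma G}$. Hence $S_\sigma G\le C\ell^{-3}$ on $(0,\ell_-)$, where $\ell_-=\ell-\frac6\mu\log\ell$. Also $\widehat{S_\sigma G}(\ell)\le e^{-\mu\ell}$. Let $P^L_\sigma$ be the semigroup of Brownian motion killed outside $(0,L)$. For $0\le\sigma'\le\sigma=O(\ell^2)$, formula \eqref{FK} now gives
\begin{equation}\label{sand}
(1-C/\ell)\,P^{\ell_-}_{\sigma-\sigma'}\widehat{S_{\sigma'}G}\ \le\ \widehat{S_\sigma G}\ \le\ P^\ell_{\sigma-\sigma'}\widehat{S_{\sigma'}G}+e^{-\mu\ell}\qquad\text{on }(0,\ell).
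\end{equation}
For $L\in\{\ell_-,\ell\}$ and $F\ge0$, define a measure on $[0,1]$ by $\rho_L[F](d\xi)=2\pi^2\ell^{-1}e^{\mu\ell}F(L\xi)\sn(\xi)\,d\xi$. The eigenfunction expansion of $P^L_\sigma$ reads
\begin{equation}\label{eig}
e^{\mu\ell}P^L_\sigma F(y)=\ell\,\sn(y/L)\int\kappa_{\sigma/L^2}(y/L,\xi)\,\rho_L[F](d\xi),\qquad0<y<L .
\end{equation}
Let $\rho^1$ and $\rho^3$ be the parts of $\rho$ at $0$ and at $1$, and let $\rho^2=2\pi^2(\phi+a\sn)\sn\,d\xi$. We claim that for each $j$, in the weak topology,
\begin{equation}\label{claim}
\begin{gathered}
\rho_\ell[\widehat{S_\ell g^j}]\ \text{is bounded above by measures tending to }\rho^j,\\
\rho_{\ell_-}[\widehat{S_\ell g^j}]\ \text{is bounded below by measures tending to }\rho^j.
\end{gathered}
\end{equation}

Consider $j=1,2$. Dominated convergence gives $\rho_L[\hat g^j]\to\rho^j$. For $j=1$ we substitute $y=L\xi$, and for $j=2$ we use Lemma \ref{MS} and \eqref{ubounds}. Replacing $F$ by $P^L_\ell F$ multiplies the integral of $\sin(n\pi\xi)/\sin(\pi\xi)$ against $\rho_L[F]$ by $e^{-n^2\pi^2\ell/2L^2}$, which tends to $1$. These functions include the constant $1$ and span a dense subspace of $C[0,1]$. So $\rho_L[P^L_\ell\hat g^j]\to\rho^j$ as well, and \eqref{claim} follows from \eqref{sand} with $\sigma'=0$ and $\sigma=\ell$.

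Consider $j=3$. By the many-to-one formula and reflection, the expected number of unabsorbed-process particles started from $y$ that visit $0$ and are above $m-d$ at time $\ell$ is at most $Ce^{\mu(y-m)}e^{-\ell/3}$. Since $e^{-\mu m}=\ell^3e^{-\mu\ell}$, we get
\[
\widehat{S_\ell g^3}(y)=\ell^3e^{-\mu\ell}\big(J_\ell(m-y)+O(e^{-\ell/3})\big).
\]
Thus, up to $o(1)$, the integral of $\chi\in C[0,1]$ against $\rho_L[\widehat{S_\ell g^3}]$ equals
\[
2\pi^2\frac{\ell^2}{L^2}\int_{m-L}^m\chi\Big(\frac{m-z}L\Big)\,L\,\sn\Big(\frac{m-z}L\Big)J_\ell(z)\,dz .
\]
A first moment bound gives $J_\ell(z)\le C\ell^{-1/2}e^{-(z-d)_+^2/2\ell}$. Moreover $L\sn((m-z)/L)\le z+L-m$ and $|L-m|=O(\log\ell)$. The regions $z<\ell^{1/8}$ and $z>\ell^{2/3}$ therefore contribute $o(1)$, both to this integral and to $I_\ell(\varphi)$. In between, $L\sn((m-z)/L)\sim z$ and $(m-z)/L\to1$ uniformly. By Lemma \ref{ABK} the limit is $2\pi^2\chi(1)I(\varphi)$, which proves \eqref{claim}.

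The measures $\rho_L[\widehat{S_\ell g}]$ have bounded mass, by \eqref{claim} and because $\sn(y/\ell_-)\le C\sn(y/\ell)$ on $(0,\ell_-)$. For $L=\ell$, every limit point is at most $\sum_j\rho^j$. For $L=\ell_-$, every limit point dominates each $\rho^j$. It therefore dominates $\sum_j\rho^j$, because the $\rho^j$ are mutually singular. Now apply \eqref{sand} to $g$ with $\sigma'=\ell$ and $\sigma=\theta\ell^2$, and use \eqref{eig}. The result follows from the continuity and nonnegativity of $\kappa$, together with
\[
2\pi^2\int_0^1\kappa_\theta(\xi',\xi)\sn(\xi)^2\,d\xi=e^{-\pi^2\theta/2},\qquad
\ell\,\big|\sn(y/\ell)-\sn(y/\ell_-)\1_{\{y<\ell_-\}}\big|=O(\log\ell).\qedhere
\]
\end{proof}

\section{The extinction time}

\subsection{The linearized equation}

Let $\cH_r=-\frac12\partial_y^2+2u(r,\cdot)$ on $L^2(0,\infty)$, with the Dirichlet condition at $0$. If $h$ is bounded, then $w(a)=\widehat{K_{a,r}h}$ solves $w'=-\cH_aw$ for $a>r$ and is continuous in $L^2$ at $a=r$. Locally uniformly in $a>r$, all derivatives of $w$ are $O(e^{-\mu y})$. This justifies the differentiations and integrations by parts below.

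By \eqref{ubounds}, for large $r$ the operator $\cH_r$ dominates $-\frac12\partial_y^2+\omega(0)\1_{[\ell(r),\infty)}$. The eigenvalues of the latter below $\omega(0)$ are the numbers $k^2/2$ with $k>0$ and $k\cot(k\ell(r))=-(2\omega(0)-k^2)^{1/2}$. The first two are asymptotic to $\lambda(r)$ and $4\lambda(r)$. By the min-max principle, every orthonormal pair $e_1,e_2$ in the domain satisfies
\begin{equation}\label{gap}
\langle\cH_re_1,e_1\rangle\ge(1-o(1))\lambda(r),\qquad
\langle\cH_re_1,e_1\rangle+\langle\cH_re_2,e_2\rangle\ge(5-o(1))\lambda(r).
\end{equation}

Put $e(r)=\hat p(r)/\|p(r)\|$ and
\[
\Lambda(r)=\langle\cH_re(r),e(r)\rangle=-\frac d{dr}\log\|p(r)\|.
\]
Then $e'=(\Lambda-\cH)e$ is orthogonal to $e$. Since $\partial_r\cH_r=-2p(r,\cdot)\le0$,
\begin{equation}\label{dq}
\Lambda'=-2\langle pe,e\rangle+2\langle\cH e,e'\rangle\le-2\|e'\|_{L^2}^2 .
\end{equation}

\begin{Lemma}\label{L2}
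As $r\to\infty$, we have $\Lambda(r)\sim\lambda(r)$ and $\|p(r)\|\asymp\lambda(r)\ell(r)^{3/2}e^{-\mu\ell(r)}$. Moreover, locally uniformly in $v\in\R$,
\begin{align}
\|p(r_v)-e^{-v}p(r)\|&=o(\|p(r)\|),\label{shiftp}\\
\big\|\lambda(r)\big(u(r)-u(r_v)\big)-(1-e^{-v})p(r)\big\|&=o(\|p(r)\|).\label{shiftu}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{gap}, $\Lambda\ge(1-o(1))\lambda$. Hence for large $r$,
\begin{equation}\label{ulep}
\|u(r)\|\le\int_r^\infty\|p(a)\|\,da\le\|p(r)\|\int_r^\infty e^{-\mu(\ell(a)-\ell(r))/2}\,da\le\frac{C\|p(r)\|}{\lambda(r)} .
\end{equation}
With \eqref{ubounds}, this gives $\int_1^r\Lambda\le\mu\ell(r)+O(\log r)$. So $\int_1^r\Lambda\sim\mu\ell(r)$. By \eqref{dq}, $\Lambda$ is monotone, and the monotone density theorem yields $\Lambda\sim\mu\ell'=\lambda$.

Consequently $\|p(r_v)\|/\|p(r)\|\to e^{-v}$. By \eqref{dq} and the Cauchy--Schwarz inequality,
\[
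\|e(r_v)-e(r)\|_{L^2}^2\le\frac{|v|}{2\lambda(r)}\,|\Lambda(r_v)-\Lambda(r)|\to0 .
\]
This proves \eqref{shiftp}, and integrating in $v$ gives \eqref{shiftu}. Finally, $\|u(r)\|\ge\|u(r)-u(r_1)\|$. Together with \eqref{shiftu} and \eqref{ulep}, this shows that $\|p(r)\|\asymp\lambda(r)\|u(r)\|$.
\end{proof}

\begin{Lemma}\label{proj}
For all large $r$ there is a linear functional $\mm_r$ on bounded measurable functions such that $\mm_r(p(r))=1$, $|\mm_r(h)|\le C\|h\|/\|p(r)\|$, and
\[
\frac{\|K_{T,r}h-\mm_r(h)p(T)\|}{\|p(T)\|}\le Ce^{-2\mu(\ell(T)-\ell(r))}\frac{\|h\|}{\|p(r)\|},\qquad T\ge r .
\]
The constant $C$ does not depend on $r$, $T$ or $h$.
\end{Lemma}

\begin{proof}
Write $\widehat{K_{a,r}h}=\alpha(a)\hat p(a)+w(a)$ with $w(a)\perp\hat p(a)$, and put $\eta=\|w\|_{L^2}/\|p\|$. Then $w'=-\cH w-\alpha'\hat p$. By \eqref{gap} applied to $e$ and $w/\|w\|_{L^2}$,
\[
(\eta^2)'=2\Lambda\eta^2-\frac{2\langle\cH w,w\rangle}{\|p\|^2}\le2\big(2\Lambda-(5-o(1))\lambda\big)\eta^2\le-4\lambda\eta^2 .
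\]
Thus $\eta(a)\le\eta(T)e^{-2\mu(\ell(a)-\ell(T))}$ for $a\ge T\ge r$. Differentiating the relation $\langle w,\hat p\rangle=0$ gives $\alpha'=2\langle w,e'\rangle/\|p\|$. By \eqref{dq},
\[
\int_T^\infty|\alpha'|\le2\Big(\int_T^\infty\eta^2\Big)^{1/2}\Big(\frac{\Lambda(T)}2\Big)^{1/2}\le C\eta(T).
\]
Set $\mm_r(h)=\lim_{a\to\infty}\alpha(a)$. The assertions follow because $|\alpha(r)|$ and $\eta(r)$ are at most $\|h\|/\|p(r)\|$.
\end{proof}

\subsection{Pointwise estimates}

Let $T^-=T-\ell(T)^2$ and
\[
G(T,x)=\lambda(T)\min\{x,\,1+(\ell(T)-x)_+\}\,e^{\mu(x-\ell(T))}.
\]

\begin{Lemma}\label{smooth}
For large $T$, all $x>0$ and all bounded $h$, we have $|K_{T,T^-}h(x)|\le CG(T,x)\|h\|/\|p(T^-)\|$.
\end{Lemma}

\begin{proof}
Write $\ell=\ell(T)$. By \eqref{ubounds} and monotonicity in time, the potential in $K_{T,T^-}$ is at least $\omega(0)\1_{[\ell,\infty)}$. We apply the Markov property at time $\ell^2/2$ in \eqref{FK}. For the second half of the path, $E_y|\hat h(B_{\ell^2/2})|\le C\ell^{-1/2}\|h\|$ for every $y$, where $\hat h=0$ on $(-\infty,0]$.

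For the first half we have two bounds. The probability of staying positive is at most $Cx/\ell$. Also,
\[
E_x\exp\Big(-\omega(0)\int_0^{\ell^2/2}\1_{\{B_a\ge\ell\}}\,da\Big)\le\frac{C(1+(\ell-x)_+)}\ell .
\]
Indeed, $B$ fails to visit $[\ell,\infty)$ by time $\ell^2/4$ with probability at most $C(\ell-x)_+/\ell$, and after such a visit the arcsine law bounds the expectation by $C/\ell$. Hence
\[
|K_{T,T^-}h(x)|\le Ce^{\mu x}\ell^{-3/2}\min\{x,\,1+(\ell-x)_+\}\|h\|.
\]
It remains to use $\|p(T^-)\|\asymp\lambda(T)\ell^{3/2}e^{-\mu\ell}$, from Lemma \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}(i)]
Write $\lambda=\lambda(T)$, $G=G(T,x)$ and $T_v=T+v/\lambda$. For $v\ge0$ in a compact set, \eqref{mono}, \eqref{shiftp} and Lemma \ref{smooth} give
\[
p(T_v,x)\ge\big[K_{T,T^-}\,p(T^-+v/\lambda)\big](x)=e^{-v}p(T,x)+o(G).
\]
For $v\le0$ the inequality is reversed. Integrating in $v$, we get for each fixed $v>0$
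\[
\frac{u(T_{-v},x)-u(T,x)}{e^v-1}-o(G/\lambda)\le\frac{p(T,x)}\lambda\le\frac{u(T,x)-u(T_v,x)}{1-e^{-v}}+o(G/\lambda).
\]
If $z=-\infty$, Lemma \ref{MS} gives $u(T_{\pm v},x)\sim e^{\mp v}u(T,x)$ and $G\asymp\lambda u(T,x)$. So $p(T,x)\sim\lambda u(T,x)$. If $z\in\R$, then $u(T_{\pm v},x)\to\omega(z\mp v/\mu)$ and $G\asymp\lambda$. Letting $v\downarrow0$ gives $p(T,x)/\lambda\to\omega'(z)/\mu$.
\end{proof}

Since $\omega'>0$, a subsequence argument shows that $p(T,x)\asymp G(T,x)$ for large $T$, uniformly in $0<x\le\ell(T)+z_0$, for each fixed $z_0$. Also, under the hypothesis of Theorem \ref{cond},
\begin{equation}\label{pratio}
\frac{p(T+v/\lambda(T),x)}{p(T,x)}\to\Phi_z(v)\qquad\text{locally uniformly in }v .
\end{equation}

\begin{Prop}\label{ratio}
For each $z_0$ there is a constant $C$ such that, for all large $r$, all $T$ with $T^-\ge r$, all $0<x\le\ell(T)+z_0$ and all bounded $h$,
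\[
\Big|\frac{K_{T,r}h(x)}{p(T,x)}-\mm_r(h)\Big|\le Ce^{-2\mu(\ell(T)-\ell(r))}\frac{\|h\|}{\|p(r)\|},
\qquad\frac{|K_{T,r}h(x)|}{p(T,x)}\le\frac{C\|h\|}{\|p(r)\|}.
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{smooth} to $K_{T^-,r}h-\mm_r(h)p(T^-)$, whose norm is bounded by Lemma \ref{proj}. Then use $G\le Cp$ and $\ell(T)-\ell(T^-)=O(1)$.
\end{proof}

\section{Number and configuration of particles}

\subsection{Conditioning on the extinction time}

\begin{proof}[Proof of Theorem \ref{cond}(ii)]
The right-hand side of \eqref{LT} is a Laplace transform. It equals $(1+b)^{\beta-1}$ if $z=-\infty$, and otherwise it is this function times a mixture of the functions $\exp(-a((1+b)^\beta-1))$, $a>0$.

Write $\ell=\ell(r)$, $\lambda=\lambda(r)$ and $\psi=\psi_\ell$, and let $b=\rho([0,1])/A$. For $v\in\R$ put
\[
g_v=1-e^{-\psi}(1-u(r_v)),\qquad w(v)=-\log(e^{-v}+b)\le v .
\]
By the definition of $\P^T_x$,
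\[
\mathcal L:=\E^T_xe^{-\langle\X(T-r),\psi\rangle}=\frac{D_{T-r}[g_0]\big(e^{-\psi}p(r)\big)(x)}{p(T,x)} .
\]
By \eqref{crit}, we must show that $\mathcal L$ converges to the right-hand side of \eqref{LT}.

\smallskip\noindent\emph{Step 1: the test function acts as a time shift.}
Fix $v$ and $\theta\ge1$, and let $w=w(v)$ and $\sigma=\theta\ell^2$. We apply Proposition \ref{strip} to $g_v$, and also to $u(r_w)$ with all test functions equal to zero. We have $\kappa_\theta=e^{-\pi^2\theta/2}+O(e^{-2\pi^2\theta})$ and $Ae^{-v}+\rho([0,1])=Ae^{-w}$, so the leading terms cancel. On $[\ell,\infty)$ both solutions lie in $[0,1]$. Therefore
\[
\|S_\sigma g_v-u(r_w+\sigma)\|\le\big(Ce^{-2\pi^2\theta}+o(1)\big)\ell^{3/2}e^{-\mu\ell}.
\]
Here and in the rest of this step, $C$ does not depend on $\theta$. Since $\lambda\sigma=\pi^2\theta/2$, Lemma \ref{L2} shows that $\|p(r_v+\sigma)\|\ge C^{-1}e^{-\pi^2\theta/2}\lambda\ell^{3/2}e^{-\mu\ell}$ for large $r$.

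Both $S_\sigma g_v$ and $u(r_w+\sigma)$ dominate $u(r_v+\sigma)$. We may thus use \eqref{lip}, followed by Proposition \ref{ratio}, which applies because $T-r\gg\ell(T)^2$. With \eqref{pratio}, this gives
\begin{align*}
|S_{T-r}g_v(x)-u(T+w/\lambda,x)|&\le K_{T+v/\lambda,\,r_v+\sigma}\,\big|S_\sigma g_v-u(r_w+\sigma)\big|\,(x)\\
&\le\big(Ce^{-3\pi^2\theta/2}+o(1)\big)\frac{p(T,x)}\lambda .
\end{align*}
As $\theta$ is arbitrary, the left-hand side is $o(p(T,x)/\lambda)$. Since $\lambda(T)/\lambda\to\beta$, it follows from \eqref{pratio} that
\begin{align*}
\Delta(v):=\frac{\lambda\,\big(u(T,x)-S_{T-r}g_v(x)\big)}{p(T,x)}
&=\int_0^{w(v)}\frac{p(T+a/\lambda,x)}{p(T,x)}\,da+o(1)\\
&\to\Delta_\infty(v):=\int_0^{w(v)}\Phi_z(\beta a)\,da .
\end{align*}

\smallskip\noindent\emph{Step 2: differentiation.}
By \eqref{shiftu},
\[
\lambda(g_0-g_v)=e^{-\psi}\big((1-e^{-v})p(r)+h\big),\qquad\|h\|=o(\|p(r)\|).
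\]
Because $g_0\ge u(r)$, \eqref{lip} and Proposition \ref{ratio} give $D_{T-r}[g_0](e^{-\psi}h)(x)=o(p(T,x))$. The concavity inequality \eqref{conc} now yields, for $v$ of either sign,
\[
\Delta(v)-\Delta(0)\ge\frac{\lambda\,D_{T-r}[g_0](g_0-g_v)(x)}{p(T,x)}=(1-e^{-v})\mathcal L+o(1).
\]
So every limit point $\mathcal L_\infty$ of $\mathcal L\in[0,1]$ satisfies $\Delta_\infty(v)-\Delta_\infty(0)\ge(1-e^{-v})\mathcal L_\infty$ for all $v$. Equality holds at $v=0$, and hence
\[
\mathcal L_\infty=\Delta_\infty'(0)=w'(0)\,\Phi_z(\beta w(0))=\frac{\Phi_z(-\beta\log(1+b))}{1+b}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{mid}, \ref{late} and \ref{last}}

\begin{proof}[Proof of Theorem \ref{mid}]
By Theorem \ref{cond}(i), the density of $\lambda(t)(\zeta-t)$ converges pointwise to the probability density $\mu^{-1}\omega'(-v/\mu)$. By Scheff\'e's lemma it also converges in $L^1$.

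Condition on $\zeta=T=t+v/\lambda(t)$. Theorem \ref{cond}(ii) applies with $r=T-s$ and $z=-v/\mu$. We have $\mu(\ell(T-s)-\ell(t-s))\to v/\beta$. Changing the scale in $\Gamma$ from $\ell(T-s)$ to $\ell(t-s)$ therefore multiplies $Z$ by $e^{v/\beta}$, in all three coordinates. With $b=\rho([0,1])/A$, we conclude that
\[
\E_xe^{-\langle\X(s),\psi_{\ell(t-s)}\rangle}\to
\int_\R\frac{\omega'\big(\frac\beta\mu\log(e^{-v/\beta}+b)\big)}{\mu\,(1+be^{v/\beta})}\,dv
=1-\omega\Big(\frac\beta\mu\log b\Big)=\E e^{-AWb^\beta}.
\]
This is $\E e^{-bAZ}$ for the variable $Z$ in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{late}]
When $\beta=0$, the limit in Theorem \ref{cond}(ii) is $\Pi(\mathbf e/A)$ for every $z$. By a subsequence argument, the convergence is then uniform in $x\le\ell(T)+z_0$ as $r\to\infty$ and $r/T\to0$. Part (i) follows by conditioning on $\zeta$, because $\ell(\zeta)-x$ is tight.

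For (ii) it suffices in the same way to check three facts under $\P_x(\,\cdot\mid\zeta>s)$: that $(x-\ell(\zeta))_+$ is tight, that $\zeta-s\to\infty$ in probability, and that $\zeta/s\to1$ in probability. We may assume that $x-\ell(s)\to z\in[-\infty,\infty]$.

If $z=\infty$, then $\P_x(\zeta>s)\to1$. The three facts follow from the tightness of $\ell(\zeta)-x$ and from $x\sim\ell(s)$. If $z<\infty$, Lemma \ref{MS} shows that for $v\ge0$, the probability $\P_x(\lambda(s)(\zeta-s)>v\mid\zeta>s)$ tends to $\omega(z-v/\mu)/\omega(z)$, or to $e^{-v}$ if $z=-\infty$. So $\zeta-s$ is of order $s^{2/3}$, and again the three facts follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{last}]
Fix $z_0$. Let $R\to\infty$ and $0<r=o(R^{2/3})$. All error terms below are uniform in $T\ge2R$, in $x\le\ell(T)+z_0$, and in measurable functions $F$ from configurations to $[0,1]$. Put
\[
h_F(y)=\E_y\big[(FH_r)(\X(R-r))\big],\qquad\text{so that}\qquad0\le h_F\le h_1=p(R).
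\]
Restrict to the event that exactly one particle at time $T-R$ has descendants alive at time $T-r$. This gives
\begin{align*}
p(T,x)\,\E^T_xF(\X(T-r))
&\ge\E_x\sum_ih_F(X_i(T-R))\prod_{j\ne i}\big(1-u(R-r,X_j(T-R))\big)\\
&=K_{T-r,R-r}h_F(x).
\end{align*}
By \eqref{pratio}, $p(T-r,x)\sim p(T,x)$. Also $\|h_F\|\le\|p(R)\|\le\|p(R-r)\|$. Proposition \ref{ratio} therefore yields
\[
\E^T_xF(\X(T-r))\ge\mm_{R-r}(h_F)-o(1).
\]
By \eqref{shiftp} and Lemma \ref{proj}, $\mm_{R-r}(h_1)=1+o(1)$. Applying the last inequality to $1-F$ as well, we obtain
\begin{equation}\label{cauchy}
\E^T_xF(\X(T-r))=\mm_{R-r}(h_F)+o(1).
\end{equation}

The main term in \eqref{cauchy} does not involve $x$ or $T$. For fixed $r$, the laws of $\X(T-r)$ under $\P^T_x$ thus form a Cauchy family in total variation as $T\to\infty$. Their limit $\nu_r$ does not depend on how $x$ varies. Letting $T\to\infty$ in \eqref{cauchy} shows that the same formula holds for $\nu_r(F)$. Taking $R=T/2$, we see that the law of $\X(T-r)$ is within $o(1)$ of $\nu_r$ whenever $r=o(T^{2/3})$.

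Given $\X(T-r)$, the law of the remaining path does not depend on $x$ or $T$. So these statements extend to $(\X(T-a))_{0<a\le r}$. The limit laws are consistent in $r$, and Kolmogorov's theorem provides $\X^*$. Finally, integrate over the value $T$ of $\zeta$, using the tightness of $\ell(\zeta)-x$.
\end{proof}

\section{The process up to times of order $x^2$}

It remains to prove Theorem \ref{early}. For $k<x$, stop the particles when they first reach $x-k$. This happens at times $\sigma_1,\dots,\sigma_{\mathcal N_k}$, whose maximum has the law of $\zeta$ under $\P_k$. By the branching property, for $\sigma<s$,
\begin{equation}\label{line}
1-S_sg(x)=\E\Big[\prod_{j=1}^{\mathcal N_k}\big(1-S_{s-\sigma_j}g(x-k)\big);\ \max_j\sigma_j\le\sigma\Big]+O(\P_k(\zeta>\sigma)).
\end{equation}

\begin{proof}[Proof of (i)]
Take $g=1-e^{-\psi_x}$, $k=\sqrt x$ and $\sigma=2\tau k^3=o(x^2)$. Then $\P_k(\zeta>\sigma)\to0$. By Proposition \ref{strip} with $\ell=x$, uniformly in $\sigma_j\le\sigma$,
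\[
S_{s-\sigma_j}g(x-k)=ke^{-\mu k}\Big(\int\kappa_\theta(1,\xi)\,\rho(d\xi)+o(1)\Big).
\]
Now \eqref{line} and Lemma \ref{Nev} give \eqref{crit} with $Z=W\kappa_\theta(1,\cdot)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $\theta>0$. Seen from the starting point, the process lies between the unabsorbed process and the process absorbed at the distance $\sqrt{s/\theta}$, which is eventually less than $x$. With the centering in the statement, the former converges to $\cP_W$ by \eqref{free}. By (i), the latter converges to $\cP_{a(\theta)W}$, where
\[
a(\theta)=\sqrt2\,\pi^{5/2}\theta^{3/2}\sum_{n\ge1}n^2e^{-n^2\pi^2\theta/2}.
\]
A Riemann sum shows that $a(\theta)\to1$ as $\theta\to0$. The Laplace functionals therefore converge to that of $\cP_W$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\ga_\sigma$ be the centered Gaussian density of variance $\sigma$. Put $\delta=x/s$ and $M=2\delta^2\ga_s(x)$. Then $\delta\to0$, $\delta x\to\infty$ and $M=e^{-o(x)}$. The assertion is that $N(s)/(Me^{\mu x})\Rightarrow W$.

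Let $h(\sigma,z)=P^x_\sigma[e^{-\mu\,\cdot}](x-z)$ for $0<z<x$. By the method of images,
\[
h(\sigma,z)=\int_0^xe^{-\mu a}\sum_{n=1,3,5,\dots}\int_{-z}^z\int_{-a}^a\ga_\sigma''(nx+z'+a')\,da'\,dz'\,da .
\]
The part $a>x/4$ is at most $e^{-\mu x/4}=o(M)$. Suppose $a,z\le x/4$, and let $\xi=nx+z'+a'$. Then $\xi^2/s$ is large, so $\ga''_\sigma(\xi)$ is positive and increasing in $\sigma\le s$. Hence
\[
0\le\ga_\sigma''(\xi)\le(\xi/s)^2\ga_s(x)e^{-\delta(\xi-x)}\le2n^2Me^{\delta(z+a)-(n-1)\delta x}.
\]
For $z>x/4$ we have $h\le1\le Me^{\mu z/4}$. Altogether,
\begin{equation}\label{hbound}
h(\sigma,z)\le CMe^{\mu z/4},\qquad\sigma\le s,\quad0<z<x.
\end{equation}
For fixed $k$ and bounded $\sigma'$, dominated convergence gives
\[
h(s-\sigma',k)\sim4k\delta^2\ga_s(x)\int_0^\infty ae^{-\mu a}\,da=kM.
\]

Fix $b>0$, and let $g$ be the constant $\varepsilon=1-\exp(-be^{-\mu x}/M)\sim be^{-\mu x}/M$. As in \eqref{sand},
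\[
\widehat{S_\sigma g}(x-k)\le\varepsilon h(\sigma,k)+e^{-\mu x}.
\]
For a lower bound, kill the particles at $x$ too. The corresponding solution $U\le S_\sigma g$ satisfies $\hat U(\sigma,x-z)\le\varepsilon h(\sigma,z)$. The Green function of Brownian motion in $(0,x)$ is at most $2z$ when one argument is $x-z$. Duhamel's formula and \eqref{hbound} thus give, for $\sigma\le s$,
\[
\varepsilon h(\sigma,k)-\hat U(\sigma,x-k)\le C\int_0^x2z\,e^{\mu(x-z)}\big(\varepsilon Me^{\mu z/4}\big)^2\,dz\le Ce^{-\mu x}.
\]
Therefore $\limsup|e^{\mu k}S_{s-\sigma'}g(x-k)-bk|\le C$, uniformly for bounded $\sigma'$, with $C$ independent of $k$. In \eqref{line} let $x\to\infty$, then $\sigma\to\infty$, then $k\to\infty$. By Lemma \ref{Nev}, $1-S_sg(x)\to\E e^{-bW}$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $\gamma=(\mu-x/s)_+$, which tends to $\gamma_0=(\mu-\delta)_+<\mu$. Put $c(\gamma)=(\mu-\gamma)^2/2$ and $\sigma=s^{1/4}$. Choose $q\in(1,2)$ with $q\gamma_0^2<2$. Then
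\[
c(q\gamma)-qc(\gamma)=(q-1)(q\gamma^2/2-1)\le-\varepsilon
\]
for some $\varepsilon>0$ and all $\gamma$ near $\gamma_0$. The von Bahr--Esseen inequality gives $\E|W_\gamma(n+1)-W_\gamma(n)|^q\le Ce^{-\varepsilon n}$. So these martingales are bounded and converge in $L^q$, uniformly in $\gamma$ near $\gamma_0$. They are continuous in $\gamma$ at fixed times, and hence $W_\gamma(\sigma)\to W_{\gamma_0}$ in $L^q$.

Since $N(s')\le\sum_ie^{\gamma X_i(s')}$, we have $\E_yN(s')^q\le Ce^{q\gamma y+qc(\gamma)s'}$. Also $\gamma x+c(\gamma)s=s-\gamma^2s/2$. The same inequality, applied at time $\sigma$, gives
\begin{equation}\label{vbe}
\E_x\big|N(s)-\E_x[N(s)\mid\cF_\sigma]\big|^q\le Ce^{q(s-\gamma^2s/2)}e^{-\varepsilon\sigma}.
\end{equation}
Let $Y$ be Brownian motion with drift $-\mu$ started at $x$, and let $\mathcal A$ be the event that it stays positive up to time $s$. Then $\E_xN(s)=e^sP(\mathcal A)$ and $P(\mathcal A\mid Y_s=a)=1-e^{-2ax/s}$ for $a>0$. Restricting to $a-(x-\mu s)_+\in[1,2]$ shows that
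\begin{equation}\label{PA}
P(\mathcal A)\ge C^{-1}s^{-1/2}e^{-\gamma^2s/2}.
\end{equation}
By \eqref{vbe} and \eqref{PA}, $(N(s)-\E_x[N(s)\mid\cF_\sigma])/\E_xN(s)\to0$ in probability.

By the many-to-one formula, the $L^1$ distance between $\E_x[N(s)\mid\cF_\sigma]/\E_xN(s)$ and $W_\gamma(\sigma)$ is at most twice the total variation distance between two laws on paths up to time $\sigma$. One is the law of $Y$ given $\mathcal A$, and the other is the law of Brownian motion from $x$ with drift $\gamma-\mu$. We show that this distance tends to zero.

By \eqref{PA} and a Gaussian tail bound, $|Y_s-(x-\mu s)_+|\le s^{2/3}$ with conditional probability tending to one. Fix such an endpoint $a>0$, so that $(a-x)/s=\gamma-\mu+O(s^{-1/3})$. On $[0,\sigma]$, the bridge from $x$ to $a$ conditioned to stay positive has density
\[
\1_{\{\min_{[0,\sigma]}Y>0\}}\,\frac{1-e^{-2aY_\sigma/(s-\sigma)}}{1-e^{-2ax/s}}
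\]
with respect to the unconditioned bridge. This tends to one in probability, uniformly in $a$, because $\sup_{[0,\sigma]}|Y/x-1|\to0$ in probability. Finally, the unconditioned bridge and the Brownian motion with drift $\gamma-\mu$ have the same law on $[0,\sigma]$ given their value at time $\sigma$. These values are Gaussian, with means differing by $O(\sigma s^{-1/3})=o(1)$ and with ratio of variances $1-\sigma/s$. This completes the proof.
\end{proof}

\end{document}
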